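\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sep}{\mathop{\mathrm{sep}}\nolimits}
\newcommand{\Mod}{\mathop{\mathrm{Mod}}\nolimits}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\id}{\mathop{\mathrm{id}}\nolimits}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Topological types of polynomials of arbitrary degree]{Finiteness of topological types of complex polynomials of arbitrary degree}
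\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A complex polynomial in $n\neq 3$ variables which is regular at infinity is determined, up to finitely many topological types, by its number of vanishing cycles and a lower bound for the relative distances between its critical values. The number of types is bounded independently of the degree and of $n$, and the polynomials are not assumed to lie in a family. For $n=3$ the statement is false, already for two Morse points.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ and $f'$ be polynomial functions on $\Cc^n$. One calls them \emph{topologically equivalent} when $f'\circ\Phi=\Psi\circ f$ for some homeomorphisms $\Phi$ of the source and $\Psi$ of the target, and \emph{right equivalent} when one can take $\Psi=\id$. Bodin and Tib\u ar \cite{BT} asked how far this relation is governed by numerical invariants.

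Two kinds of answers are classical. The global $\mu$-constant theorems of \cite{Bo2}, \cite{BT} compare polynomials which are already joined by a family. Fukuda's theorem \cite{Fu}, conjectured by Thom, says that the polynomials of a given degree have finitely many topological types. Both work inside a fixed finite-dimensional space of polynomials. The degree, however, is not a topological invariant, and it is not even preserved by automorphisms of $\Cc^n$. Our aim is to control the topology when neither a family nor a degree is given.

We say that a non-constant polynomial $f$ is \emph{regular at infinity} if for every disc $D\subset\Cc$ there is a compact set $K\subset\Cc^n$ such that $f\colon f^{-1}(D)\setminus K\to D$ is a trivial $C^\infty$ fibration. This class is invariant under automorphisms. It contains the tame polynomials of Broughton \cite{Br} and the M-tame polynomials of N\'emethi and Zaharia \cite{NZ}, and hence, by \cite{Pa}, all the polynomials of \cite{BT} with no vanishing cycles at infinity. Such an $f$ has finitely many critical points. The sum $\mu(f)$ of their Milnor numbers satisfies $\chi(G)=1+(-1)^{n-1}\mu(f)$, where $G$ is the general fibre. Let $\B$ be the set of critical values, and put
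\[
\sep(f)=\frac{\min\{|c-c'| : c,c'\in\B,\ c\ne c'\}}{\max\{|c-c'| : c,c'\in\B\}},
\]
with $\sep(f)=1$ if $\#\B\le 1$.

\begin{theorem}\label{th:main}
For every integer $\mu\ge0$ and every $\epsilon\in(0,1]$ there is a number $N(\mu,\epsilon)$ with the following property. For each $n\neq3$, the polynomials $f\colon\Cc^n\to\Cc$, of all degrees, which are regular at infinity and satisfy
\[
\mu(f)=\mu,\qquad \sep(f)\ge\epsilon
\]
form at most $N(\mu,\epsilon)$ topological equivalence classes. Those among them which have a prescribed set of critical values form at most $N(\mu,\epsilon)$ right equivalence classes.
\end{theorem}

In particular the critical values, counted with multiplicities, determine $f$ up to homeomorphisms of $\Cc^n$ and finitely many choices. For $n=1$ this is the finiteness in Riemann's existence theorem, compare \cite{Th}. If there are at most two critical values, $\chi(G)$ alone determines the topological type up to finitely many choices.

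In the L\^e--Ramanujam theorem \cite{LR} the case $n=3$ was excluded because of the method of proof, and a recent preprint \cite{OA} removes that exception. In Theorem \ref{th:main} the exception cannot be removed.

\begin{theorem}\label{th:three}
For each integer $a\ge2$ the polynomial
\[
f_a(x,y,z)=y\,(x^az-1)+x+x^{a-1}z
\]
is regular at infinity. It has exactly two critical points, both of Morse type, with values $2$ and $-2$. The general fibres of the $f_a$ are pairwise non-homeomorphic.
\end{theorem}

For germs, finiteness with a given Milnor number follows at once from finite determinacy. There is no such reduction in the global setting. Indeed, by Fukuda's theorem the $f_a$ cannot be brought to a bounded degree by any changes of coordinates. We therefore do not try to bound the polynomials themselves. For $n\ge4$ the proof has three steps.

\smallskip\noindent
\emph{Step 1} (\S\ref{sec:hodge}). For a large prime $k$, the homology of the fibres of $f(x)+z^k$ is a polarised variation of pure Hodge structure, whose rank depends only on $\mu$. This is a form of Katz's middle convolution \cite{Kz}. We bound the Hodge norms of its monodromies, and of the projectors onto the cycles which vanish at each critical point. The idea of bounding monodromy by the Schwarz lemma is Deligne's \cite{De}. The projectors are needed because monodromy does not separate the critical points of one fibre.

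\smallskip\noindent
\emph{Step 2} (\S\ref{sec:data}). We deduce that there are finitely many possibilities for the local Seifert forms together with the intersection numbers of all the vanishing cycles. The classification of such integral data of given rank was initiated, for Morse points, by Cecotti and Vafa \cite{CV}.

\smallskip\noindent
\emph{Step 3} (\S\ref{sec:top}). We rebuild $f$ from these data, up to a finite ambiguity. This uses the local classification of Levine, Durfee, Kato and King \cite{Le}, \cite{Du}, \cite{Ka}, \cite{Ki}, the Whitney trick and the h-cobordism theorem.

\smallskip
For $n=2$, Teichm\"uller space takes the place of the period domain, as in the proofs of the geometric Shafarevich conjecture by Imayoshi--Shiga \cite{IS} and McMullen \cite{Mc}. Theorem \ref{th:three} is proved in \S\ref{sec:three}.

We do not prove that $N$ can be chosen independently of $\epsilon$. That problem is closely related to Deligne's question on finiteness of monodromy over a varying base, see \cite[3.13]{De} and \cite{ET}. Some hypothesis at infinity is necessary: the polynomials $x+x^ay$, $a\ge2$, have general fibre $\Cc^*$ and one atypical value, and they are pairwise inequivalent \cite{Bo1}.

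\section{Definitions and notations}\label{sec:def}

Let $f$ be regular at infinity, with $n\ge2$, $\mu(f)=\mu$ and $\sep(f)\ge\epsilon$. Put $m=n-1$. The critical set of $f$ is algebraic and compact, hence finite.

After an affine change of the target, $\B$ lies in the closed unit disc and its points are at mutual distances at least $\epsilon$. Since $\#\B\le\mu$, we can choose a base point $b$ with $|b|=2$ such that each segment $\gamma_c=[b,c]$, $c\in\B$, stays away from the other critical values by a distance bounded below in terms of $\mu$ and $\epsilon$. We order $\B$ by the directions of these segments, and we put $G=f^{-1}(b)$.

Let $D_c$ be a very small closed disc centred at $c$, and let $b_c$ be the point where $\gamma_c$ meets $\partial D_c$. For a critical point $p$ over $c$, let $N_p$ be the intersection of $f^{-1}(D_c)$ with a closed Milnor ball at $p$, and let $F_p=N_p\cap f^{-1}(b_c)$ be the Milnor fibre.

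The vector fields which trivialise $f$ outside a compact set stay complete when they are modified on a larger compact set. So Ehresmann's argument applies. It shows that $f$ is a locally trivial fibration over $\Cc\setminus\B$, and that $f^{-1}(D_c)$ is the union of the tubes $N_p$ and of a trivial fibration over $D_c$. This trivialisation defines the geometric monodromy $h_p$ of $F_p$, up to isotopy relative to $\partial F_p$. Transport along $\gamma_c$ gives an embedding
\[
\iota_c\colon \coprod_{f(p)=c}F_p\longrightarrow G .
\]
Up to homotopy, $\Cc^n$ is obtained from $G$ by attaching a cone over each $F_p$. Hence $G$ is simply connected if $n\ge3$, its reduced homology is concentrated in degree $m$, and
\begin{equation}\label{eq:sum}
H:=H_m(G;\Zz)=\bigoplus_p H_p,\qquad H_p:=H_m(F_p;\Zz).
\end{equation}

We need the conical structure of a tube in the following form, compare \cite{Ki}.

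\begin{lemma}\label{l:cone}
The tube $N_p$ is homeomorphic to the cone over $\partial N_p$, in such a way that $f-c$ is homogeneous of degree one.
\end{lemma}

\begin{proof}
Take $p=0$ and $c=0$. We look for a vector field $v$ on the punctured Milnor ball such that $df(v)=-f$ and $\mathrm{Re}\langle v,x\rangle<0$, and such that $|v|<|x|$ on $f^{-1}(0)$. These conditions are convex, so it is enough to satisfy them locally. This is possible wherever $x$ and $\mathrm{grad}\,f$ are independent over $\Cc$, in particular along $f^{-1}(0)$. At the other points $\mathrm{grad}\log f=\lambda x$ with $\mathrm{Re}\,\lambda>0$, by \cite[Lemma 4.3]{Mi}, and the first condition implies the second.

The flow of $v$ multiplies $f$ by $e^{-\tau}$ in time $\tau$. Each trajectory in $N_p\setminus\{0\}$ meets $\partial N_p$ exactly once and tends to $0$, in infinite time. This is the required cone structure.
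\end{proof}

We write $x\cdot y$ for intersection numbers. Let $T_p$ be the monodromy of $H_p$, and let $\Var_p\colon H_m(F_p,\partial F_p)\to H_p$ be the variation, which is an isomorphism. The Seifert form $L_p(x,y)=(\Var_p^{-1}x)\cdot y$ is unimodular and satisfies
\begin{equation}\label{eq:seifert}
L_p(T_px,y)=(-1)^nL_p(y,x),
\end{equation}
see \cite[Chapter 2]{AGV}. For $f(p)\ne f(q)$ we define $S_{pq}\colon H_q\to H_p$ by
\begin{equation}\label{eq:S}
L_p(S_{pq}x,y)=x\cdot y\qquad (x\in H_q,\ y\in H_p),
\end{equation}
where the intersection is taken in $G$.

\begin{definition}\label{d:data}
The \emph{vanishing data} of $f$ consist of the ordered set $\B$, the set of critical points over each $c\in\B$, the lattices $(H_p,L_p)$, and the intersection pairings $H_q\times H_p\to\Zz$ for $f(p)\ne f(q)$. An isomorphism of such data is an increasing bijection of the critical values, a compatible bijection of the critical points, and a collection of isometries of the lattices which preserves the pairings. It need not preserve the critical values as complex numbers.
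\end{definition}

\section{Hodge norms of vanishing cycles}\label{sec:hodge}

In this section $n\ge3$. Fix a prime $k>\mu+1$, depending only on $\mu$, and put
\[
\hat f(x,z)=f(x)+z^k,\qquad \hat G_t=\hat f^{-1}(t),\qquad V_t=H_n(\hat G_t;\Qq),\qquad V=V_b .
\]
The critical points of $\hat f$ are the points $(p,0)$. Let $A=\{\alpha\in\Qq^{\Zz/k}:\sum\alpha_j=0\}$ be the vanishing homology of $z^k$, with its Seifert form $L_A$ and its monodromy $\sigma$, the cyclic shift. The eigenvalues of $\sigma$ have degree $k-1>\mu$ over $\Qq$. Therefore
\begin{equation}\label{eq:noone}
\text{$T\otimes\sigma^{\pm1}-1$ is invertible for every integer matrix $T$ of size at most $\mu$.}
\end{equation}

\begin{lemma}\label{l:PL}
The spaces $V_t$ form a local system on $\Cc\setminus\B$, and its intersection form is non-degenerate. One has $V=\bigoplus_pV_p$, where $V_p=H_p\otimes A$ is the vanishing homology of $\hat f$ at $(p,0)$. The form is non-degenerate on each $V_p$.

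Let $e_p$ be the orthogonal projector onto $V_p$, and let $M_c$ be the monodromy around $c$ along $\gamma_c$. Then
\begin{equation}\label{eq:M}
M_c=1+\sum_{f(p)=c}(T_p\otimes\sigma-1)\,e_p .
\end{equation}
If $f(p)=c\neq f(q)$, then
\begin{equation}\label{eq:e}
(M_c-1)\,e_p|_{V_q}=S_{pq}\otimes s_{pq},
\end{equation}
where $s_{pq}$ is an automorphism of $A$ which commutes with $\sigma$ and belongs to a finite set depending only on $k$. If $p\ne q$ and $f(p)=f(q)$, then $e_p|_{V_q}=0$.
\end{lemma}

\begin{proof}
The fibre of $z\colon\hat G_t\to\Cc$ over a point $z$ is $f^{-1}(t-z^k)$. Let $t$ vary in a disc and take $r$ large. Then $\hat G_t$ deformation retracts onto its part $|z|\le r$. On $\{|z|\le r\}$, the function $\hat f$ is trivialised, outside a compact set and along the boundary, by vector fields which keep $z$ fixed. So the $V_t$ form a local system and the Picard--Lefschetz formula holds.

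Let $|t|=2$. The set $\{z:|t-z^k|\le2\}$ consists of $k$ petals which meet at $0$, and $\hat G_t$ deformation retracts onto the part lying over it. This part is made of $k$ copies of the contractible space $\{|f|\le2\}$, glued along $f^{-1}(t)$. Hence the reduced homology of $\hat G_t$ is concentrated in degree $n$, and $V=H\otimes A$. When $t$ goes round the circle the petals are permuted cyclically. So the monodromy at infinity of $V$ is $T_\infty\otimes\sigma^{\pm1}$, with $T_\infty\in GL(H)$. By the Picard--Lefschetz formula, the radical of the intersection form is fixed by all monodromies. It is therefore zero, by \eqref{eq:noone}.

A cycle $y\in H_p$ bounds a thimble lying over $\gamma_c$. The class $y\otimes\alpha$ is the sum of the $k$ lifts of this thimble, with coefficients $\alpha_j$. When $t$ slides along $\gamma_c$ towards $c$, it becomes the join of $y$ and $\alpha$ in the Milnor fibre of $\hat f$ at $(p,0)$. By the local Thom--Sebastiani theorem \cite[Chapter 2]{AGV}, the vanishing homology at this point is thus $V_p$, with monodromy $T_p\otimes\sigma$ and Seifert form $\hat L_p=\pm L_p\otimes L_A$.

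Define $v_p\colon V\to V_p$ by $\hat L_p(v_p\xi,\eta)=\xi\cdot\eta$ for all $\eta\in V_p$. The Picard--Lefschetz formula reads $M_c=1+\sum_{f(p)=c}v_p$. The kernel of $v_p$ is $V_p^\perp$, and its restriction to $V_p$ is $T_p\otimes\sigma-1$, which is invertible. So $V=V_p\oplus V_p^\perp$ and $v_p=(T_p\otimes\sigma-1)e_p$. This proves \eqref{eq:M}. Milnor fibres over the same value are disjoint, which gives the last assertion and also $v_p=(M_c-1)e_p$.

Finally let $x\in H_q$ with $f(q)\ne c$. The cycles $x\otimes\alpha'$ and $y\otimes\alpha$ lie over two interlaced stars with $k$ rays in the $z$-plane, and these stars meet only at $0$. Near $z=0$ the fibre $\hat G_b$ is the product of $G$ with a disc, and both cycles are products. Hence
\[
(x\otimes\alpha')\cdot(y\otimes\alpha)=(x\cdot y)\,\beta(\alpha',\alpha),
\]
where $\beta(\alpha',\alpha)$ is $\pm\sum_{i<j}\alpha'_i\alpha_j$ or $\pm\sum_{i\le j}\alpha'_i\alpha_j$, according to the order of the two values. The form $\beta$ is $\sigma$-invariant. On the eigenvectors $(\zeta^i)$ and $(\zeta^{-j})$, where $\zeta^k=1\neq\zeta$, it takes the value $\pm k/(\zeta-1)$ or $\pm k\zeta/(\zeta-1)$, so it is non-degenerate. Comparing with \eqref{eq:S} gives \eqref{eq:e}.
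\end{proof}

\begin{lemma}\label{l:vhs}
The local system $(V_t)$ underlies a variation of Hodge structure of weight $n$ on $\Cc\setminus\B$, polarised up to sign by the intersection form. The projector $e_p$ is an endomorphism of the limit mixed Hodge structure at $c=f(p)$.
\end{lemma}

\begin{proof}
Extend $\hat f$ to a projective morphism $X\to\Cc$, where $X$ is smooth and contains $\Cc^{n+1}$ as a dense open set. For all but finitely many $t$ the fibre $X_t$ is smooth. The map $V_t=H^n_c(\hat G_t;\Qq)\to H^n(X_t;\Qq)$ preserves the intersection form, so it is injective. Its image is a Hodge substructure. It is primitive, because $H^{n+2}_c(\hat G_t)=H_{n-2}(\hat G_t)=0$. We obtain a polarised variation on a Zariski open subset of $\Cc\setminus\B$. It extends over the missing points, since the monodromy around them is trivial \cite[4.11]{Sch}.

The restriction map from the limit of $H^n(X_t)$ at $c$ to the cohomology of the Milnor fibre at $(p,0)$ is a morphism of mixed Hodge structures \cite{St}, \cite{Sa}. Its kernel on $V$ is $V_p^\perp$, which is therefore a mixed Hodge substructure of the limit. So is its orthogonal complement $V_p$, and the claim about $e_p$ follows.
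\end{proof}

We use three known facts on polarised variations of Hodge structure of rank $r$. The constants $C$ and $y_0$ depend only on $r$.
\begin{enumerate}
\item[(H1)] Parallel transport along a path of hyperbolic length $\ell$ changes Hodge norms by a factor of at most $e^{C\ell}$ (\cite[10.1]{Gr}, \cite[\S1]{De}).
\item[(H2)] Suppose that the base is the punctured unit disc, with coordinate $e^{2\pi iw}$, that the monodromy is $e^{\mathcal N}$ with $\mathcal N$ nilpotent, and let $\mathcal F$ be the limit Hodge filtration. For $y=\mathrm{Im}\,w\ge y_0$, the filtration $e^{w\mathcal N}\mathcal F$ is a polarised Hodge structure. Its distance in the period domain from the given structure at $w$ is at most $Cy^Ce^{-2\pi y}$ (\cite[4.9]{Sch}, \cite[1.15]{CKS}).
\item[(H3)] On a quasi-projective curve, the orthogonal complement of a flat complex subbundle with respect to the Hodge metric is flat (\cite[1.12--1.13]{De}).
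\end{enumerate}
The constants are usually said to depend on the weight and on the Hodge numbers. But one can shorten a long run of zero Hodge numbers, and the symmetric run, by an even amount. Up to the sign of the polarisation, this changes neither the period domain, nor its horizontal distribution, nor the Hodge metrics. So only finitely many cases occur for a given rank. Here the rank is $(k-1)\mu$.

\begin{proposition}\label{p:norm}
\begin{enumerate}
\item\label{it:bound} The Hodge operator norms of all the $M_c$ and $e_p$ on $V$ are bounded in terms of $\mu$ and $\epsilon$.
\item\label{it:ss} Every subspace of $V\otimes\Cc$ which is invariant under all the $M_c$ and $e_p$ has a complement with the same property.
\end{enumerate}
\end{proposition}

\begin{proof}
(\ref{it:bound}) The operator $M_c$ is the transport along the loop which follows $\gamma_c$ and turns round $c$ at distance $\epsilon/2$. This loop has bounded hyperbolic length in $\{|t|<3\}\setminus\B$, and (H1) applies.

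Let $f(p)=c$. A power $M_c^\nu$ is unipotent, with $\nu$ bounded in terms of the rank. Apply (H2) in the coordinate given by $t-c=\epsilon e^{2\pi i\nu w}$. The operator $e_p$ is real, it commutes with $\mathcal N=\log M_c^\nu$, and it preserves $\mathcal F$ by Lemma \ref{l:vhs}. So it is an endomorphism of the Hodge structure $e^{w\mathcal N}\mathcal F$. It is also idempotent and self-adjoint for the polarisation. It is therefore an orthogonal projector for the Hodge metric of $e^{w\mathcal N}\mathcal F$.

By (H2), the norm of $e_p$ for the true Hodge metric is bounded at the point of $\gamma_c$ where $\mathrm{Im}\,w=y_0+1$. The part of $\gamma_c$ between this point and $b$ has bounded hyperbolic length, and (H1) gives the bound at $b$.

(\ref{it:ss}) An invariant subspace $U$ defines a flat subbundle. Let $P$ be the projector onto it which is orthogonal for the Hodge metric. By (H3), $P$ is flat, so it commutes with the $M_c$. We show that it commutes with $e=e_p$.

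Transport $e$ along $\gamma_c$, and let $e^*$ be its Hodge adjoint at $t$. By (H2) and the preceding argument, $\|e-e^*\|=O(|t-c|^\delta)$ as $t\to c$, for some $\delta>0$. The invariance of $U$ gives $(1-P)eP=0$, hence $Pe^*(1-P)=0$, hence
\[
\|Pe(1-P)\|=O(|t-c|^\delta).
\]
But $Pe(1-P)$ is flat along $\gamma_c$. By (H1) on a punctured disc, the norm of a non-zero flat endomorphism is bounded below by a constant times a negative power of $\log(1/|t-c|)$. So $Pe(1-P)=0$, and $\ker P$ is the required complement.
\end{proof}

\section{Finiteness of the vanishing data}\label{sec:data}

\begin{proposition}\label{p:data}
Fix $\mu$ and $\epsilon$. The polynomials in any number $n\ge3$ of variables which are regular at infinity, with $\mu(f)=\mu$ and $\sep(f)\ge\epsilon$, have only finitely many vanishing data up to isomorphism.
\end{proposition}

\begin{proof}
We may fix the parity of $n$, the number of critical values, the number of critical points over each of them, and the ranks of the $H_p$. Let $\pi_p$ be the projectors of the decomposition \eqref{eq:sum}. Extend $T_p$ and $S_{pq}$ by zero to endomorphisms of $H$, and let $\Lambda$ be the ring generated by all the $\pi_p$, $T_p$, $S_{pq}$. Fix an eigenvector $\alpha\in A\otimes\Cc$ of $\sigma$. The eigenvalues of $\sigma$ are simple, so $\alpha$ is also an eigenvector of every $s_{pq}$.

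\smallskip\noindent
{\bf Step 1.} \emph{The trace of a word in the generators of $\Lambda$ is bounded in terms of its length, $\mu$ and $\epsilon$.}
It is enough to consider a composable word $W$ of length $\ell$ in the $T_p$ and $S_{pq}$ which starts and ends at the same $H_{p_0}$. Replace each $T_p$ by $M_{f(p)}$ and each $S_{pq}$ by $(M_{f(p)}-1)e_p$. By Lemma \ref{l:PL}, the resulting operator preserves $H_{p_0}\otimes\Cc\alpha$. It acts there as $W$ multiplied by $\ell$ scalars, taken from a fixed finite subset of $\Cc^*$. Its norm is bounded by Proposition \ref{p:norm}(\ref{it:bound}). So the eigenvalues of $W$ are bounded.

\smallskip\noindent
{\bf Step 2.} \emph{The $\Lambda$-module $H\otimes\Cc$ is semisimple.}
Identify $H\otimes\Cc$ with $H\otimes\Cc\alpha\subset V\otimes\Cc$. By Lemma \ref{l:PL}, this subspace is invariant under the $M_c$ and $e_p$, and so is each of its $\Lambda$-submodules $U$. By Proposition \ref{p:norm}(\ref{it:ss}), $U$ has a complement $U'$ in $H\otimes\Cc$ which is invariant under the $M_c$ and $e_p$.

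The operator $E=\sum_pe_p$ is injective, since its kernel is $\bigcap_pV_p^\perp=0$. Thus
\[
U'=EU'\subset\bigoplus_pe_pU'\subset U' .
\]
So $U'$ is invariant under the $\pi_p$. By \eqref{eq:M} and \eqref{eq:e}, it is then invariant under the $T_p$ and $S_{pq}$.

\smallskip\noindent
{\bf Step 3.} \emph{There are finitely many possibilities for $(H,\pi_p,T_p,S_{pq})$.}
The traces of the words of length at most $2^\mu$ determine the traces of all words \cite{Pr}, and hence they determine a semisimple representation. They are bounded integers by Step 1. So there are finitely many possibilities over $\Qq$. For each of them, $\Lambda$ is an order in a semisimple $\Qq$-algebra, and by the Jordan--Zassenhaus theorem there are finitely many $\Lambda$-lattices of rank $\mu$.

\smallskip\noindent
{\bf Step 4.} It remains to show that, once $(H,\pi_p,T_p,S_{pq})$ is fixed, the form $L=\bigoplus_pL_p$ lies in finitely many orbits of $\Gamma=\mathrm{Aut}_\Lambda(H)$. The intersection pairings are then given by \eqref{eq:S}.

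Fix one such form $L$, and define adjoints by $L(\lambda x,y)=L(x,\lambda^\dagger y)$. Put $T=\sum_pT_p$. From \eqref{eq:seifert}, \eqref{eq:S} and $x\cdot y=(-1)^my\cdot x$ we get
\[
\pi_p^\dagger=\pi_p,\qquad T^\dagger=T^{-1},\qquad S_{pq}^\dagger=-T^{-1}S_{qp}.
\]
So $\dagger$ preserves $\Lambda$ and $\Gamma$. It is an involution on $\Gamma$, by \eqref{eq:seifert}, because $\Gamma$ commutes with $T$.

Any other such form is $L'(x,y)=L(x,uy)$ with $u\in GL(H)$. It gives the same adjoints on $\Lambda$, so $u\in\Gamma$. It satisfies \eqref{eq:seifert}, so $u^\dagger=u$. An element $v\in\Gamma$ changes $u$ into $v^\dagger uv$. Thus the orbits inject into $H^1(\Zz/2,\Gamma)$, for the action $v\mapsto(v^\dagger)^{-1}$. The group $\Gamma$ is arithmetic and the action is algebraic over $\Qq$, so this set is finite \cite[\S3]{BS}.
\end{proof}

\section{From vanishing data to homeomorphisms}\label{sec:top}

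\subsection{At a critical point}
The next lemma is the classification of simple fibred knots \cite{Du}, \cite{Ka}. We recall its proof, because we need to prescribe the map on homology.

\begin{lemma}\label{l:local}
Let $p$, $p'$ be isolated critical points in $n\ge4$ variables. Every isometry $\theta\colon(H_p,L_p)\to(H_{p'},L_{p'})$ is induced by an orientation-preserving diffeomorphism $\psi\colon F_p\to F_{p'}$ such that $\psi h_p\psi^{-1}$ is isotopic to $h_{p'}$ relative to the boundary.
\end{lemma}

\begin{proof}
With its corners rounded, $\partial N_p$ is a sphere $S^{2m+1}$. It carries an open book with page $F_p$, monodromy $h_p$ and Seifert form $L_p$. Since $m\ge3$, the page is a ball with $m$-handles attached \cite[Theorem 6.6]{Mi}, and by handle slides any basis of $H_p$ comes from such a presentation.

Choose presentations of $F_p$ and $F_{p'}$ whose bases correspond under $\theta$. The two Seifert matrices are equal. Levine's construction (\cite[Lemma 3]{Le}, \cite[\S3]{Du}) then gives an isotopy of the sphere which carries $F_p$ onto $F_{p'}$ handle by handle. The resulting diffeomorphism $\psi$ induces $\theta$.

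We now have two open books with a common page. Cutting the sphere along this page shows that their monodromies are pseudo-isotopic relative to the boundary. The page is simply connected and has dimension at least $6$, so they are isotopic \cite{Ce}.
\end{proof}

\subsection{In the general fibre}
Let $m\ge3$. Fix finitely many oriented $2m$-manifolds $F_p$, each a ball with $m$-handles attached, and divide them into groups indexed by $c$. Fix also integral pairings $H_m(F_q)\times H_m(F_p)\to\Zz$ for $p$ and $q$ in different groups.

A \emph{realisation} is a compact oriented $2m$-manifold $F$, with $F$ and $\partial F$ simply connected, together with orientation-preserving embeddings $\iota_c\colon\coprod_{p\in c}F_p\to\mathring F$. We require that they induce the given pairings and an isomorphism $\bigoplus_p\tilde H_*(F_p)\to\tilde H_*(F)$. Two realisations are \emph{equivalent} if there is a diffeomorphism $\varphi\colon F\to F'$ such that $\varphi\circ\iota_c$ is isotopic to $\iota'_c$ for each $c$ separately.

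\begin{lemma}\label{l:plumb}
The number of equivalence classes of realisations is bounded in terms of the pairings, independently of $m$ and of the manifolds $F_p$.
\end{lemma}

\begin{proof}
We put a realisation in a normal form by isotopies of the $\iota_c$. Shrink each $F_p$ to a thin neighbourhood of its spine. By general position, its $0$-handle misses the other spines, and the cores of handles from different groups meet transversally, in double points only. The algebraic intersection number of two cores is prescribed.

Since $F$ is simply connected and $m\ge3$, two intersection points of opposite signs can be removed by the Whitney trick. The Whitney disc can be chosen away from the $0$-handles and from the other cores, because $2+m<2m$. The move is thus an isotopy of one $\iota_c$, and it creates no new intersections. So we may assume that the intersection points of any two cores all have the same sign.

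By isotopies of the $F_p$, move these points to positions on the cores which are fixed in advance. By the uniqueness of tubular neighbourhoods and the connectedness of $GL^+_m(\mathbb R)$, we can arrange that near each point the two handles are identified by the standard plumbing map of the corresponding sign. Make the handles so thin that they meet nowhere else. The union of the images is now a plumbing of the $F_p$ which does not depend on the realisation. Join its components by $1$-handles in $F$ to form their boundary connected sum $P$. If there is no $F_p$, let $P$ be a ball.

The manifold $P$ is a regular neighbourhood of an $m$-complex, and it has the homotopy type of a wedge of the $F_p$ and of $r$ circles. Here $r$ is at most the number of plumbing points. Since the complex has codimension $m\ge3$, we have $\pi_1(\partial P)=\pi_1(P)$, and $F\setminus\mathring P$ is simply connected. Choose once and for all $r$ disjoint circles in $\partial P$ which represent free generators of $\pi_1(P)$. They bound disjoint embedded discs in $F\setminus\mathring P$.

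Let $P^+$ be the union of $P$ and of tubular neighbourhoods of these discs. Each circle has two framings, so there are at most $2^r$ possibilities for the pair $(P^+,P)$. The inclusion $P^+\subset F$ is a homology isomorphism, and $\partial P^+$, $\partial F$ and $F\setminus\mathring P^+$ are simply connected. By the h-cobordism theorem, $F\setminus\mathring P^+$ is a collar. Hence there are at most $2^r$ classes.
\end{proof}

\subsection{Gluing}

\begin{lemma}\label{l:glue}
Let $f$ and $f'$ be regular at infinity, in $n\ge2$ variables. Suppose given an increasing bijection $c\mapsto c'$ of their critical values, a compatible bijection $p\mapsto p'$ of their critical points, and diffeomorphisms $\psi_p\colon F_p\to F_{p'}$ and $\varphi\colon G\to G'$ such that:
\begin{enumerate}
\item\label{it:g1} $\psi_ph_p\psi_p^{-1}$ is isotopic to $h_{p'}$ relative to the boundary, for each $p$;
\item\label{it:g2} $\varphi\circ\iota_c$ is isotopic to $\iota_{c'}\circ\coprod\psi_p$, for each $c$.
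\end{enumerate}
Then $f$ and $f'$ are topologically equivalent. If they have the same critical values and the same base point, they are right equivalent.
\end{lemma}

\begin{proof}
Take all the discs $D_c$ and $D_{c'}$ of the same radius, and let $Y=\{b\}\cup\bigcup_c(\gamma_c\cup D_c)$. Choose a homeomorphism $\Psi$ of $\Cc$ which carries $Y$ onto $Y'$ and is an orientation-preserving isometry from each $D_c$ to $D_{c'}$. In the second case of the statement take $\Psi=\id$. We construct $\Phi$ over $\Psi$.

Over $b$ we take $\varphi$. By (\ref{it:g2}) and isotopy extension, $\varphi$ extends over the segment from $b$ to $b_c$, in such a way that over $b_c$ it restricts to $\psi_p$ on each $F_p$. Outside the tubes, extend it over $D_c$ as a product. This defines $\Phi$ on the part $\partial F_p\times D_c$ of $\partial N_p$. The rest of $\partial N_p$ is the mapping torus of $h_p$, and by (\ref{it:g1}) the map extends over it fibrewise. Lemma \ref{l:cone} then extends it to $N_p$.

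Outside the open discs, $f$ and $\Psi^{-1}\circ f'$ are fibre bundles. We have an isomorphism between them over a deformation retract of the base, and it extends to the whole base by the covering homotopy theorem.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

When the critical values are prescribed, we use the same normalisation and the same base point for all the polynomials. Lemma \ref{l:glue} then gives right equivalences, so the two assertions of Theorem \ref{th:main} are proved together.

\subsection{At least four variables}
By Proposition \ref{p:data}, we may fix the vanishing data among finitely many possibilities which do not depend on $n$. Fix $n\ge4$ and one polynomial with these data, with Milnor fibres $F_p^0$.

Let $f$ be any other one. Lemma \ref{l:local} realises the isomorphism of the data by diffeomorphisms $F^0_p\to F_p$ which conjugate the monodromies. Let $F$ be the intersection of $G$ with a very large ball, so that $G$ is the union of $F$ and of an open collar. Then $F$ is simply connected. Since $G$ is Stein, $F$ is obtained from $\partial F$ by attaching handles of index at least $m\ge3$, so $\partial F$ is simply connected too. By \eqref{eq:sum}, the composite embeddings $F^0_p\to F_p\to F$ form a realisation.

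If two polynomials give equivalent realisations, they satisfy the hypotheses of Lemma \ref{l:glue}. By Lemma \ref{l:plumb}, the number of classes is bounded independently of $n$.

\subsection{Two variables: the monodromy}
Here $G$ is a connected curve with first Betti number $\mu$. If $\mu=0$ it is a plane. If $\mu=1$ it is an annulus, $F_p$ is a neighbourhood of its core, and $h_p$ is a right Dehn twist. In both cases Lemma \ref{l:glue} gives a single class.

Let $\mu\ge2$. We may fix the genus $g$ of $G$ and its number $r$ of punctures. Over a Zariski open subset of $\Cc\setminus\B$, the fibres form a holomorphic family of curves of type $(g,r)$. At the missing points the monodromy is trivial, so the stable limits are smooth. We obtain an equivariant holomorphic map from the universal cover of $\Cc\setminus\B$ to Teichm\"uller space. Let $h_c\in\Mod(G)$ be the monodromy around $c$. We claim that the tuple $(h_c)$ lies in finitely many conjugacy classes.

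If the map is constant, the $h_c$ generate a finite subgroup of $\Mod(G)$. There are finitely many of these up to conjugacy, and the claim follows.

Otherwise the $h_c$ have no common invariant essential multicurve \cite{Sh}. By Royden's theorem the map does not increase distances, so each $h_c$ moves the point $G$ of Teichm\"uller space by a bounded distance. It therefore changes the lengths of the closed geodesics of $G$ by a factor of at most some $K=K(\mu,\epsilon)>1$.

There is a universal $\ell_0$ such that the primitive closed geodesics of length at most $\ell_0$ are simple and disjoint, so that there are at most $3g-3+r$ of them. Suppose that one of them is shorter than $\ell_0K^{-(3g-2+r)}$. Then there is an $\ell\le\ell_0/K$, greater than its length, such that no primitive geodesic has length in $(\ell,K\ell]$. The primitive geodesics of length at most $\ell$ would form an invariant multicurve, which is impossible. So the systole of $G$ is bounded below. The claim now follows from Mumford's compactness theorem and from the proper discontinuity of the action of $\Mod(G)$. For these standard facts see \cite{FM} and \cite{Mc}.

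\subsection{Two variables: the Milnor fibres}
By Lemma \ref{l:glue}, it remains to see that a given $h_c$ comes from only finitely many collections $(F_p,h_p)_{f(p)=c}$, up to isotopy in $G$. By \eqref{eq:sum}, and since $G$ is not compact, no boundary curve of $F_p$ bounds a disc in $G$.

There are finitely many topological types of plane curve singularities with Milnor number at most $\mu$. For a common exponent $\nu$, each $h_p^\nu$ is a product of right Dehn twists along disjoint curves, and every boundary curve of $F_p$ occurs among them \cite[\S13]{EN}. These twists cannot cancel in $h_c^\nu$. So every boundary curve of $F_p$ either surrounds a puncture, or is isotopic to a curve of the multitwist $h_c^\nu$. The number of boundary curves is bounded. This leaves finitely many isotopy classes for the subsurface $\bigcup_{f(p)=c}F_p$.

Once this subsurface is fixed, $h_c$ determines each $h_p$ up to Dehn twists along $\partial F_p$ \cite[\S3.6]{FM}. The exponents of the boundary twists in $h_p^\nu$ belong to a finite list, so finitely many choices remain.

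\subsection{One variable}
Here $f$ is a branched covering of $\Cc$ of degree $\mu+1$, with at most $\mu$ branch points. It is determined by its permutation monodromy, for which there are finitely many choices. Theorem \ref{th:main} is proved. \qed

\section{Three variables}\label{sec:three}

We now prove Theorem \ref{th:three}. The fibres of $f_a$ are affine modifications of the plane, in the sense of \cite{KZ}. Put
\[
u=x^az-1,\qquad w=x+x^{a-1}z,\qquad\text{so that}\qquad f_a=yu+w .
\]
The curve $C=\{u=0\}\subset\Cc^2_{x,z}$ is a copy of $\Cc^*$ with coordinate $x$, and $w|_C=x+1/x$. The critical points of $f_a$ lie over $C$, where $(x,u,y)$ are local coordinates. After a translation of $y$ by a function of $(x,u)$, we have $f_a=yu+x+1/x$ there. So there are two Morse points, with values $\pm2$.

\subsection{A compactification}
Start from $\Pp^1_x\times\Pp^1_u$ and blow up the point $(x,u)=(0,-1)$. Then blow up, $a-1$ more times, the point where the last exceptional curve meets the strict transform of $\{u=-1\}$. Let $S$ be the resulting surface and let $E_1,\dots,E_a$ be the exceptional curves. The function $z=(u+1)/x^a$ is a coordinate on $E_a$, and $S$ contains $\Cc^2_{x,z}$.

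The complement $\Delta$ of $\Cc^2\setminus C$ in $S$ is a simple normal crossing divisor. It consists of the cycle of four rational curves
\[
\{x=0\},\quad\{u=0\},\quad\{x=\infty\},\quad\{u=\infty\},
\]
and of the chain $E_1,\dots,E_{a-1}$ of $(-2)$-curves, attached to the first curve of the cycle.

The function $w|_C$ is proper, so its graph $Z$ is a closed smooth curve in $S\times\Cc_t$. It lies in $C\times\Cc$ and is defined by $u=t-w=0$. Let $X$ be the blow-up of $S\times\Cc$ along $Z$, and let $\Delta_X$ be the strict transform of $\Delta\times\Cc$. Then
\[
X\setminus\Delta_X=\{(x,z,t,y):yu=t-w\}\cong\Cc^3,
\]
and the proper map $t\colon X\to\Cc$ extends $f_a$.

\subsection{Regularity at infinity}
The divisor $\Delta_X$ has simple normal crossings, and it is isomorphic to $\Delta\times\Cc$ over $\Cc$. So $t$ is a submersion on each of its strata. Near $\Delta_X$, we can therefore lift the vector fields of the base to vector fields tangent to all the strata.

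Let $D$ be a disc. Integrate these fields along the radii of $\overline D$, starting from a sufficiently small open neighbourhood of $\Delta_X$ in the central fibre. This trivialises an open neighbourhood of $\Delta_X$ in $t^{-1}(\overline D)$, and the trivialisation preserves $\Delta_X$. The complement of this neighbourhood is a compact subset of $\Cc^3$. Hence $f_a$ is regular at infinity.

\subsection{The end of the general fibre}
The general fibre $G_a$ is obtained from $S$ by blowing up two points of $C$ and removing the strict transform of $\Delta$. Its end is $M_a\times[0,\infty)$, where $M_a$ is the plumbed $3$-manifold of this divisor.

The chain of $(-2)$-curves has determinant $a$. Together with the curve $\{x=0\}$, it gives a Seifert manifold over an annulus with one exceptional fibre, of multiplicity $a$. The rest of the cycle gives a thickened torus. So $M_a$ is obtained from this Seifert manifold by gluing its two boundary tori to each other. In particular $M_a$ is irreducible and contains an incompressible torus.

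If the gluing does not match the Seifert fibres, this piece is the only piece of the JSJ decomposition of $M_a$. If it does, $M_a$ is itself a Seifert manifold over a torus or a Klein bottle, with one exceptional fibre of multiplicity $a$. In both cases the base orbifold is hyperbolic, since $a\ge2$, so the Seifert fibration is unique. Thus $a$ is a topological invariant of $M_a$.

A homeomorphism $G_a\to G_{a'}$ induces an isomorphism of the fundamental groups at infinity, $\pi_1(M_a)\cong\pi_1(M_{a'})$. By Waldhausen's theorem \cite{Wa}, $M_a$ and $M_{a'}$ are then homeomorphic, so $a=a'$. This proves Theorem \ref{th:three}. \qed

\begin{remark}
Proposition \ref{p:data} holds for $n=3$. So infinitely many of the $f_a$ have the same vanishing data, and only Step 3 of the proof of Theorem \ref{th:main} fails in three variables.
\end{remark}

\end{document}
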